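\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{con}{Conjecture}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\cs}{\mathrm{CS}}
\newcommand{\cv}{\mathrm{CV}}
\newcommand{\rt}{\mathrm{RT}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Btop}{B_{\mathrm{top}}}
\newcommand{\Bside}{B_{\mathrm{side}}}

\title{A short proof of the Volume Conjecture for long Dehn fillings\\ along the twist knots and the Whitehead link}
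\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ge, Meng, Wang and Yang proved Chen-Yang's volume conjecture for the $(p,q)$ Dehn filling along the twist knot $\K_{p'}$ when $|p|+|q|$ and $|p'|$ are large. We give a short proof of their asymptotic formula, valid for all sufficiently long rational fillings of both cusps of the Whitehead link. We estimate the colored Jones polynomials of the link first and perform the two surgeries afterwards. In this order the proof needs no cancellation of dominant Fourier terms, no new triangulation, no sister potential function and no numerical estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

Volume conjectures predict that quantum invariants detect hyperbolic geometry. The first one, due to Kashaev \cite{Kashaev} and Murakami-Murakami \cite{MM}, recovers the volume of a link complement from the growth of the colored Jones polynomials. Chen and Yang \cite{CY} found a counterpart for the Reshetikhin-Turaev invariants $\rt_r$ and the Turaev-Viro invariants $\tv_r$ at the root of unity $e^{2\pi i/r}$ with $r$ odd. Write
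$$\cv(M)\equiv\vol(M)+i\,\cs(M)\mod \pi^2 i$$
for the complex volume of an oriented hyperbolic $3$-manifold. For closed manifolds their conjecture is the following.

\begin{con}[Chen-Yang]\label{conCY}
Let $M$ be a closed oriented hyperbolic $3$-manifold. As $r\to\infty$ through odd integers, and with suitable branches of the logarithm,
$$\frac{4\pi}{r}\log\rt_r(M)\longrightarrow\cv(M)\mod\pi^2i,\qquad \frac{2\pi}{r}\log\tv_r(M)\longrightarrow\vol(M).$$
\end{con}

Ohtsuki \cite{Oh} proved this for the hyperbolic integral fillings of the figure-eight knot, and Wong and Yang \cite{WY} for the rational ones. For the twist knots $\K_{p'}$ with many twists, Chen and Zhu \cite{CZ3} treated long integral fillings, and Ge, Meng, Wang and Yang \cite{GMWY} treated all long rational fillings. More recently, Shen \cite{Shen} and Meng, Wu, Yang and Yang \cite{MWYY} settled the long integral fillings of fundamental shadow link complements. Those manifolds have larger volume than the ones considered here.

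This article gives a simpler proof of the main theorem of \cite{GMWY}. Let $\W$ be the Whitehead link, so that the $(p,q)$ filling of $\K_{p'}$ is $\K_{p'}(p,q)=\W((p,q),(1,-p'))$. The argument allows both slopes to be arbitrary. By an \emph{elementary phase} we mean a function of $r$ of the form
$$\exp\Big(\pi i\Big(\frac{\alpha r+\beta}{4}+\frac{\gamma}{r}\Big)\Big),\qquad \alpha,\beta\in\mathbb Z,\ \gamma\in\mathbb Q.$$

\begin{thm}\label{thm1}
There is a constant $N$ with the following property. Let $M=\W((p_1,q_1),(p_2,q_2))$, where $p_j,q_j$ are coprime and $|p_j|+|q_j|\ge N$ for $j=1,2$. Then $M$ is hyperbolic and, as $r\to\infty$ through odd integers,
\begin{equation}\label{emain}
\rt_r(M)=C(r)\,t(M)\,e^{\frac{r}{4\pi}\cv(M)}\Big(1+O\Big(\frac1r\Big)\Big)
\end{equation}
for a suitable representative of $\cv(M)$. Here $C(r)$ is an elementary phase computed from the continued fractions of the slopes. The constant $t(M)$, given by \eqref{et}, is nonzero, and up to an eighth root of unity it is an invariant of the oriented manifold $M$.

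In particular, \eqref{emain} holds for $M=\K_{p'}(p,q)$ whenever $|p|+|q|\ge N$ and $|p'|\ge N$.
\end{thm}

The last sentence is \cite[Theorem 1.1]{GMWY}. As in that paper, the Turaev-Viro asymptotics follow.

\begin{thm}\label{thmtv}
For $M$ as in Theorem \ref{thm1}, with second $\mathbb Z_2$-Betti number $b_2(M)$,
$$\tv_r(M)=2^{1+b_2(M)}|t(M)|^2e^{\frac{r}{2\pi}\vol(M)}\Big(1+O\Big(\frac1r\Big)\Big).$$
\end{thm}

\begin{cor}\label{cor1}
Conjecture \ref{conCY} holds for these manifolds.
\end{cor}

Like the earlier proofs, ours rests on Ohtsuki's combination of Poisson summation and the saddle point method. In \cite{GMWY} this is applied to a sum for the closed manifold in three variables. That requires the ``Big Cancellation'' of Chen and Zhu \cite{CZ1}, a new triangulation, a second (``sister'') potential function, and numerical bounds on the faces of two polyhedral regions. Three observations replace these steps.

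First, we use Zheng's double sum \cite{Zheng} for the colored Jones polynomials of $\W$. The triangle inequality gives the correct exponential rate for this sum, and the largest terms can be located by hand. This confines one color to a neighborhood of $r/2$, and the symmetry exchanging the components of $\W$ confines the other.

Second, once the colors are centered at $r/2$, a rational surgery is a single Gaussian integral operator, and only odd Fourier modes occur. The zero mode, which has to be cancelled in \cite{GMWY}, is absent.

Third, one substitution turns our critical point equations into the gluing equations of the usual four tetrahedra. The critical value is then the Neumann-Zagier potential of $\W$.

Several ingredients have earlier sources. Wong \cite{Wong} studied Zheng's sum at the present root of unity for colors near $r/2$, and related its critical points to gluing equations. Our Propositions \ref{prNZ} and \ref{prlink} are variants of his results, with both meridians as parameters and with the exponentially small error that surgery requires. The surgery operator is usually computed by reciprocity of Gauss sums \cite{Jeffrey,WY}; obtaining a finite operator by periodizing a Gaussian one is an idea of Hannay and Berry \cite{HB}. Localization at the complete structure and the dominance of the first odd modes also underlie \cite{Shen,MWYY}, where the other modes are removed by a reflection estimate for $6j$-symbols. None of the asymptotic results of these papers is assumed below.

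\medskip

\textbf{Outline of the proof.} Section \ref{sec2} fixes notation and proves three elementary lemmas. Section \ref{sec3} expresses $\rt_r(M)$ through Zheng's sum. In Section \ref{sec4} we localize this sum and convert the surgeries into integrals. In Section \ref{sec5} we identify the critical value with the complex volume. Section \ref{sec6} applies the saddle point method twice, first to the link and then to the filling.

\section{Preliminaries}\label{sec2}

Throughout, $r\ge3$ is odd and
$$h=\frac{2\pi}{r},\qquad A=e^{ih/2},\qquad t=A^4,\qquad \{n\}=t^{n/2}-t^{-n/2}=2i\sin nh,\qquad \{n\}!=\prod_{k=1}^n\{k\},$$
where $t^{1/4}$ means $A$. The symbol $C(r)$ denotes an elementary phase, which may change from line to line.

\subsection{Reshetikhin-Turaev invariants}\label{secRT}

We use the normalization of \cite{WY,GMWY}. Let $\langle\cdots\rangle_L$ be the Kauffman bracket at $A$ of a colored framed link $L$, and let $e_n$ be the $n$-th Chebyshev color. Put
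$$\mu_r=\frac{\sin h}{\sqrt r},\qquad \Omega_r=\frac1{\sqrt r}\sum_{a=1}^{r-1}(-1)^{a-1}\sin(ah)\,e_{a-1}.$$
If $M$ is obtained by surgery on $L$, whose linking matrix has signature $\sigma$, then
$$\rt_r(M)=\mu_r\,\langle\Omega_r,\dots,\Omega_r\rangle_L\,\langle\Omega_r\rangle_{U_+}^{-\sigma}.$$
Here $U_+$ is the unknot with framing $1$, and $\langle\Omega_r\rangle_{U_+}=e^{-\pi i(\frac{r+1}4+\frac3r)}$ is an elementary phase \cite{WY}. We need two standard rules \cite{Lick} for a strand colored $e_{a-1}$. A positive full twist multiplies it by $(-1)^{a-1}A^{a^2-1}$, and a meridian colored $e_{b-1}$ multiplies it by $(-1)^{b-1}\{ab\}/\{a\}$.

We take the Whitehead link $\W$ for which the $(1,1)$ filling of one component gives the figure-eight knot $\K_{-1}$, and give both components framing $0$. The choice of handedness is harmless, since reversing orientation conjugates both $\rt_r$ and $\cv$.

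\subsection{The Lobachevsky function and quantum factorials}

The Lobachevsky function $\Lambda(\theta)=-\int_0^\theta\log|2\sin s|\,ds$ is odd and $\pi$-periodic. Its restriction to $(0,\pi)$ extends holomorphically to the strip $0<\re\theta<\pi$, where $\Lambda'(\theta)=-\log(2\sin\theta)$ and $\Lambda(\pi-\theta)=-\Lambda(\theta)$. Set
$$E=4\Lambda(\pi/4).$$

\begin{lem}\label{lemmax}
The function $F(\alpha,\beta,\nu)=\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\nu)-\Lambda(\alpha+\nu)-\Lambda(\beta+\nu)$ on $\mathbb R^3$ has maximum $E$, attained exactly at $(\frac\pi4,\frac\pi4,\frac\pi2)+\pi\mathbb Z^3$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemmax}]
Since $F=0$ for $\nu\in\pi\mathbb Z$, we may take $\nu=\pi-2\phi$ with $0<\phi<\frac\pi2$. The $\alpha$-derivative of $\Lambda(\alpha)-\Lambda(\alpha+\nu)$ has the sign of $\sin^2(\alpha+\nu)-\sin^2\alpha=\sin\nu\sin(2\alpha+\nu)$. So this difference has maximum $2\Lambda(\phi)$, attained only at $\alpha\equiv\phi$ mod $\pi$. The same holds for $\beta$. Hence $F\le4\Lambda(\phi)-\Lambda(2\phi)$. The right side has derivative $2\log\cot\phi$, so its only maximum is $E$, at $\phi=\frac\pi4$.
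\end{proof}

Put $\Pi(n)=\prod_{k=1}^n2\sin kh=i^{-n}\{n\}!$. The next lemma is standard: $\Lambda_h$ is a form of Faddeev's quantum dilogarithm (compare \cite{Oh,WY}). We construct it by a classical summation formula \cite{Norlund}.

\begin{lem}\label{lemfac}
\begin{enumerate}[(1)]
\item Uniformly for $0\le n<r$, we have $\log|\Pi(n)|=-\Lambda(nh)/h+O(\log r)$.
\item There are holomorphic functions $\Lambda_h$ on $0<\re\theta<\pi$, with $\Lambda_h=\Lambda+O(h^2)$ on compact sets, such that
$$\Pi(n)=\sqrt{\pi/h}\;e^{-\Lambda_h((n+\frac12)h)/h}\qquad\text{whenever }0<(n+\tfrac12)h<\pi.$$
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemfac}]
(1) Compare the sum with the integral. The function $\log|2\sin\theta|$ is monotone on each quarter of $[0,2\pi]$, and its integral over any interval of length at most $h$ is $O(h\log r)$. At the points $kh$ with $0<k<r$ it is $O(\log r)$, because $r$ is odd.

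(2) Let $L(\theta)=\frac\pi2\int_{\mathbb R}\Lambda(\theta+ihs)\cosh^{-2}(\pi s)\,ds$. The weight is even with total mass $1$, and $\Lambda''=-\cot$ is bounded on closed substrips, so $L=\Lambda+O(h^2)$. Integrating counterclockwise around the strip $|\im s|\le\frac12$ gives
$$L(\theta+\tfrac h2)-L(\theta-\tfrac h2)=-\frac\pi2\oint\frac{\Lambda(\theta+ihs)}{\sinh^2\pi s}\,ds=h\Lambda'(\theta).$$
Thus $\Pi(n)e^{L((n+\frac12)h)/h}$ does not depend on $n$. Evaluate it at $n=\lfloor r/4\rfloor$, writing $\Pi(n)=(2h)^nn!\prod_{k\le n}\frac{\sin kh}{kh}$. Stirling's formula and the midpoint rule for $\log\frac{\sin\theta}{\theta}$ give the value $\sqrt{\pi/h}\,(1+O(h))$. So we can take $\Lambda_h$ to be $L$ plus a constant of size $O(h^2)$.
\end{proof}

\subsection{The saddle point method}

For $\epsilon>0$ let $U_\epsilon=\{\xi+i\eta:\xi,\eta\in\mathbb R^2,\ |\xi|,|\eta|\le3\epsilon\}$. Fix a smooth radial function $\chi_\epsilon:\mathbb R^2\to[0,1]$ equal to $1$ for $|\xi|\le\epsilon$ and to $0$ for $|\xi|\ge2\epsilon$.

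\begin{lem}\label{lemsaddle}
Let $f,g$ be holomorphic near $U_\epsilon$, with $|f|,|g|\le K$ and $\re\hess f\le-K^{-1}$ (as a quadratic form) on $U_\epsilon$. For $\kappa,\eta\in\mathbb R^2$ with $|\eta|\le\epsilon$, put
$$I(\kappa)=\int_{\mathbb R^2}\chi_\epsilon(\xi)g(\xi)e^{(f(\xi)+i\kappa\cdot\xi)/h}d\xi,$$
$$\Btop=\max_{|\xi|\le2\epsilon}\re f(\xi+i\eta),\qquad \Bside=\max_{\epsilon\le|\xi|\le2\epsilon,\ 0\le s\le1}\re f(\xi+is\eta).$$
The following hold, with constants depending only on $\epsilon$ and $K$.
\begin{enumerate}[(1)]
\item If $\kappa\ne0$ and $\kappa\cdot\eta\ge0$, then $I(\kappa)=O\big(|\kappa|^{-3}(e^{(\Btop-\kappa\cdot\eta)/h}+e^{\Bside/h})\big)$.
\item If $c$ is a critical point of $f$ with $|c|\le\epsilon/2$, and $\eta=\im c$, then $\Btop=\re f(c)$ and
$$I(0)=2\pi h\,e^{f(c)/h}\Big(\frac{g(c)}{\sqrt{\det(-\hess f(c))}}+O(h)\Big)+O(e^{\Bside/h}).$$
The square root is the product of the principal square roots of the eigenvalues.
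\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemsaddle}]
Let $H(\xi)=g(\xi)e^{(f(\xi)+i\kappa\cdot\xi)/h}$. Differentiating $\int\chi_\epsilon(\xi)H(\xi+is\eta)\,d\xi$ in $s$ and integrating by parts, we get
\begin{equation}\label{eshift}
I(\kappa)=\int\chi_\epsilon(\xi)H(\xi+i\eta)\,d\xi+i\int_0^1\!\!\int(\eta\cdot\nabla\chi_\epsilon)(\xi)\,H(\xi+is\eta)\,d\xi\,ds.
\end{equation}

(1) In both terms, integrate by parts three times in the direction of $\kappa$, against $e^{i\kappa\cdot\xi/h}$. Each step gains a factor $h/|\kappa|$, and each derivative costs at most $O(1/h)$.

(2) The second term of \eqref{eshift} is $O(e^{\Bside/h})$. In the first, concavity gives $\re f(\xi+i\eta)\le\re f(c)-|\xi-\re c|^2/(2K)$. Put $\xi+i\eta=c+\sqrt h\,y$. The range $|y|>h^{-1/8}$ is absorbed in the error. On the rest, the integrand is
$$e^{f(c)/h}\,e^{\frac12y^T\hess f(c)\,y}\big(g(c)+\sqrt h\,R(y)+O(h(1+|y|^6))\big)$$
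with $R$ an odd polynomial. Gaussian integration gives the formula.
\end{proof}

\section{Computation of the Reshetikhin-Turaev invariants}\label{sec3}

Changing signs, we assume that every slope $(p,q)$ has $q>0$. Expand
$$\frac pq=d_k-\cfrac1{d_{k-1}-\cfrac1{\ddots-\cfrac1{d_1}}},\qquad d_k\in\mathbb Z,\quad d_1,\dots,d_{k-1}\in\mathbb Z_{\ge2}.$$
The $(p,q)$ surgery on a component is the integral surgery in which that component has framing $d_k$ and carries a chain of meridians with framings $d_{k-1},\dots,d_1$. Define symmetric matrices, indexed by $1\le a,b\le r-1$, by
$$\mathsf S_{ab}=\frac{(-1)^{a+b}\sin(abh)}{\sqrt r},\qquad \mathsf T_{ab}=(-1)^{a-1}A^{a^2-1}\delta_{ab},$$
and put $w(a)=(\mathsf S\mathsf T^{d_1}\cdots\mathsf S\mathsf T^{d_k})_{1a}$. Clearly $|w(a)|\le r^k$. We have $\Omega_r=\sum_a\mathsf S_{1a}e_{a-1}$, and a meridian colored $e_{b-1}$ multiplies $e_{a-1}$ by $\mathsf S_{ba}/\mathsf S_{1a}$. Removing the two chains one circle at a time therefore gives
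\begin{equation}\label{ert}
\rt_r(M)=C(r)\sum_{a,b=1}^{r-1}w_1(a)\,w_2(b)\,Z_{ab},\qquad Z_{ab}=\mu_r\langle e_{a-1},e_{b-1}\rangle_{\W},
\end{equation}
where $w_1,w_2$ belong to the two slopes.

The next formula is Zheng's \cite{Zheng}; the version with two colors appears in \cite{Wong}. To fix the signs and the handedness, we derive it from Masbaum's formula.

\begin{pr}\label{przheng}
With $j,l,n$ running over nonnegative integers,
\begin{equation}\label{ezheng}
\langle e_{a-1},e_{b-1}\rangle_{\W}=(-1)^{a+b}\,t^{\frac{a^2-1}2}\sum_{j+l+n=a-1}(-1)^n\,t^{\frac{a(j-l)}2-\frac{n(n+1)}4}\,\frac{\{b(2n+1)\}}{\{1\}}\,\frac{\{j+n\}!\,\{l+n\}!}{\{j\}!\,\{l\}!\,\{n\}!}.
\end{equation}
\end{pr}

\begin{proof}[Proof of Proposition \ref{przheng}]
Both sides are Laurent polynomials in $A$, so we may take $A$ generic. Masbaum's formula \cite{Masbaum} says that for every $p'\in\mathbb Z$,
$$\langle e_{a-1}\rangle_{\K_{p'}}=(-1)^{a-1}\sum_{n=0}^{a-1}(-1)^nt^{p'n(n+1)}\frac{\{2n+1\}}{\{1\}}X_n,\qquad X_n=\sum_{k=n}^{a-1}\frac{t^{k(k+3)/4}\,\{k\}!\,\{a+k\}!}{\{k-n\}!\,\{k+n+1\}!\,\{a-k-1\}!}.$$
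Fuse the two strands passing through the second component of $\W$ into one strand colored $e_{2n}$, $0\le n<a$. Inserting $p'$ full twists multiplies the $n$-th term by $t^{p'n(n+1)}$. The numbers $t^{n(n+1)}$ are distinct, so the sum above is this fusion expansion, term by term. Encircling the strands by $e_{b-1}$ instead gives
$$\langle e_{a-1},e_{b-1}\rangle_{\W}=(-1)^{a+b}\sum_{n=0}^{a-1}(-1)^n\frac{\{b(2n+1)\}}{\{1\}}X_n.$$

Write $(\beta)_s=\prod_{k=0}^{s-1}(1-\beta t^k)$. Two classical expressions for the continuous $q$-ultraspherical polynomials \cite[Section 14.10.1]{KLS} give
\begin{equation}\label{erogers}
\sum_{s=0}^m\frac{(t^{-m})_s(\beta)_s(\beta y^2)_s}{(t)_s(\beta^2)_s}\,t^s=(\beta y)^m\frac{(t)_m}{(\beta^2)_m}\sum_{j+l=m}\frac{(\beta)_j(\beta)_l}{(t)_j(t)_l}\,y^{j-l}.
\end{equation}
The ratio of the terms $k+1$ and $k$ of $X_n$ is $t\,\frac{(1-t^{k+1-a})(1-t^{k+1})(1-t^{k+1+a})}{(1-t^{k-n+1})(1-t^{k+n+2})}$. So $X_n$ is its first term times the left side of \eqref{erogers}, with $m=a-1-n$, $\beta=t^{n+1}$ and $y=t^{a/2}$. Since $(t^{k+1})_s/(t)_s=t^{ks/2}\frac{\{k+s\}!}{\{k\}!\{s\}!}$, we obtain
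$$X_n=t^{\frac{n(n+3)}4+\frac{m(a+n+1)}2}\sum_{j+l=m}t^{\frac{a(j-l)}2}\frac{\{j+n\}!\,\{l+n\}!}{\{j\}!\,\{l\}!\,\{n\}!}.$$
The exponent in front equals $\frac{a^2-1}2-\frac{n(n+1)}4$.
\end{proof}

We center the colors by putting $x=(x_1,x_2)=(ah-\pi,\,bh-\pi)$, and write $Z(x)=Z_{ab}$. Formula \eqref{ezheng} is unchanged under $b\mapsto r-b$, and an isotopy of $S^3$ exchanges the components of $\W$. Hence
\begin{equation}\label{esym}
Z(x_1,x_2)=Z(x_2,x_1)=Z(\pm x_1,\pm x_2)\qquad\text{for all choices of signs.}
\end{equation}

\section{Localization and Fourier transform}\label{sec4}

\subsection{The potential function $V$}

For $x,z$ near $0$ in $\mathbb C^2$, define
$$\theta_0=\frac\pi2+z_2,\qquad \theta_1,\theta_2=\frac\pi4+\frac{x_1\pm z_1-z_2}2,\qquad \theta_3,\theta_4=\frac\pi4+\frac{-x_1\pm z_1-z_2}2,\qquad s_k=2\sin\theta_k,$$
where $\theta_1$ and $\theta_3$ take the upper sign. The potential function and the amplitude are
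$$V(x,z)=\sum_{k=0}^4\Lambda(\theta_k)+i\Big(\frac{\pi^2}8+x_1^2+x_1z_1+2x_2z_2-\frac{z_2^2}2\Big),\qquad g(x,z)=\frac{e^{\pi i/4}}{\sqrt2\,(s_1s_2s_3s_4)^{1/4}}.$$
Let $\Gamma\subset\mathbb Z^2$ be the lattice of vectors with even coordinate sum. Call a quantity \emph{negligible} if it is $O(e^{(E-\delta)/h})$ for some $\delta>0$, uniformly in $x$.

\begin{pr}\label{prloc}
For every sufficiently small $\epsilon>0$, the following hold.
\begin{enumerate}[(1)]
\item $Z(x)$ is negligible for $|x|\ge\epsilon$.
\item For $|x|\le\epsilon$, up to a negligible error, $Z(x)$ is the average of $Y(x_1,x_2)$ and $Y(x_1,-x_2)$, where
$$Y(x)=\frac h\pi\sum_z\chi_\epsilon(z)\,g_h(x,z)\,e^{V(x,z)/h}.$$
Here $z$ runs over a translate of $h\Gamma$, and $g_h=g+O(h)$ is holomorphic on a fixed neighborhood of $0\in\mathbb C^4$.
\end{enumerate}
\end{pr}

\begin{proof}[Proof of Proposition \ref{prloc}]
In \eqref{ezheng} put $z_1=(j-l)h$ and $z_2=(n+\frac12)h-\frac\pi2$. Since $j-l\equiv a-1-n$ mod $2$, these points lie in a translate of $h\Gamma$, and they exhaust it near $0$ when $x$ is small. Expanding the right sides, one checks that
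\begin{align*}
t^{a^2/2}&=e^{-\pi ir/2}\,e^{ix_1^2/h}, & i^n\,t^{-n(n+1)/4}&=e^{-\frac{\pi i}4+\frac{ih}8}\,e^{\frac ih(\frac{\pi^2}8-\frac{z_2^2}2)},\\
t^{a(j-l)/2}&=(-1)^{a-1-n}e^{ix_1z_1/h}, & (-1)^b\sin(b(2n+1)h)&=\sin\tfrac{\pi r}2\,\cos\tfrac{2x_2z_2}h.
\end{align*}
As $e^{-\pi ir/2}\sin\frac{\pi r}2=-i$, we get
\begin{equation}\label{eZ}
Z(x)=\frac{e^{\frac{\pi i}4-\frac{7ih}8}}{\sqrt r}\sum_{j+l+n=a-1}e^{\frac ih(\frac{\pi^2}8+x_1^2+x_1z_1-\frac{z_2^2}2)}\cos\Big(\frac{2x_2z_2}h\Big)\frac{\Pi(j+n)\Pi(l+n)}{\Pi(j)\Pi(l)\Pi(n)}.
\end{equation}

There are at most $r^2$ terms. By Lemma \ref{lemfac}(1), each has modulus at most $e^{F(jh,lh,nh)/h+O(\log r)}$. Suppose $x_1\le\frac\pi2$. Then $(jh,lh,nh)$ lies in the simplex $\alpha,\beta,\nu\ge0$, $\alpha+\beta+\nu\le\frac{3\pi}2$. By Lemma \ref{lemmax}, $F<E$ on this simplex except at $(\frac\pi4,\frac\pi4,\frac\pi2)$, which corresponds to $(x_1,z)=O(h)$. By compactness, the terms with $|(x_1,z)|\ge\epsilon/2$ have negligible total modulus.

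For (1), by \eqref{esym} we may assume $x_1\le-|x_2|$. Then $|x_1|\ge\epsilon/2$, so the bound covers every term.

For (2), the bound allows us to insert $\chi_\epsilon(z)$ in \eqref{eZ}. For $k=n,\,j,\,l,\,l+n,\,j+n$, the numbers $(k+\frac12)h$ are respectively
$$\theta_0,\qquad\theta_1+\tfrac h4,\qquad\theta_2+\tfrac h4,\qquad\pi-\theta_3-\tfrac h4,\qquad\pi-\theta_4-\tfrac h4.$$
So Lemma \ref{lemfac}(2) expresses the quotient of products in \eqref{eZ} as a holomorphic function of $(x_1,z)$, of the form
$$\sqrt{h/\pi}\,\big((s_1s_2s_3s_4)^{-1/4}+O(h)\big)\,e^{\sum_k\Lambda(\theta_k)/h}.$$
It remains to write the cosine as the average of two exponentials.
\end{proof}

\subsection{Poisson summation formula for a rational surgery}

\begin{pr}\label{prsurgery}
For each slope $(p,q)$ with $q>0$, there are an elementary phase $C(r)$ and an integer $\tilde p$, independent of $r$ and satisfying $p\tilde p\equiv1$ mod $q$, with the following property. For every even smooth function $f$ with compact support in $(-\pi,\pi)$,
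$$\sum_{a=1}^{r-1}w(a)f(ah-\pi)=C(r)\sqrt{\frac2{\pi hq}}\sum_{m=1,3,5,\dots}(-1)^{\frac{m-1}2}\int_{\mathbb R}f(x)\sin\Big(\frac{x-\pi m\tilde p}q\Big)e^{Q_m(x)/h}dx,$$
where $Q_m(x)=\frac i{2q}(px^2-2\pi mx+\pi^2m^2\tilde p)$.
\end{pr}

\begin{proof}[Proof of Proposition \ref{prsurgery}]
Write $y_a=ah-\pi$ for $a\in\mathbb Z$. These points form $h(\mathbb Z+\frac12)$. For even Schwartz functions $f$, define
$$\mathcal Tf(x)=e^{ix^2/2h}f(x),\qquad \mathcal Ff(y)=\frac1{\sqrt{2\pi h}}\int f(x)e^{-ixy/h}dx,\qquad Pf(a)=\sum_{n\in\mathbb Z}(-1)^nf(y_{a+nr}).$$
We claim that
\begin{equation}\label{eintertwine}
\mathsf TP=-e^{-\pi i(\frac r4+\frac1r)}P\mathcal T,\qquad \mathsf SP=(-1)^{\frac{r+1}2}P\mathcal F.
\end{equation}
The first identity holds because $e^{iy_a^2/2h}=e^{\pi ir/4}(-1)^aA^{a^2}$, which has period $r$ in $a$. For the second, Poisson summation and the evenness of $f$ give
$$P\mathcal Ff(a)=\frac1{\sqrt r}\sum_{b\in\mathbb Z}f(y_b)\cos\frac{y_ay_b}h,\qquad\text{and}\qquad\cos\frac{y_ay_b}h=(-1)^{\frac{r+1}2}(-1)^{a+b}\sin(abh).$$
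The last expression changes sign under $b\mapsto b+r$ and vanishes when $r$ divides $b$. This proves \eqref{eintertwine}.

Next we claim that, for an integer $\tilde p$ with $p\tilde p\equiv1$ mod $q$,
\begin{equation}\label{ekernel}
\mathcal F\mathcal T^{d_1}\cdots\mathcal F\mathcal T^{d_k}f(y)=\frac{e^{\pi i(k-1)/4}}{\sqrt{2\pi hq}}\int f(x)\,e^{\frac i{2hq}(px^2-2xy+\tilde py^2)}dx.
\end{equation}
For $k=1$ this is the definition, with $(p,q,\tilde p)=(d_1,1,0)$. If $p>0$, the Fresnel integral shows that appending $\mathcal F\mathcal T^d$ on the right contributes $e^{\pi i/4}$ and replaces $(p,q,\tilde p)$ by $(dp-q,\,p,\,(p\tilde p-1)/q)$. This is the recursion for the continued fraction, and it preserves the congruence. The condition $p>0$ holds at each step because $d_1,\dots,d_{k-1}\ge2$.

For $f$ as in the statement, the sum to be computed is $(\mathsf S\mathsf T^{d_1}\cdots\mathsf S\mathsf T^{d_k}Pf)(1)$. By \eqref{eintertwine}, up to an elementary phase this is the sum of the values of \eqref{ekernel} at $y=h+\pi m$, over all odd $m\in\mathbb Z$, with signs $(-1)^{(m+1)/2}$. At such a point the exponent in \eqref{ekernel} is
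$$\frac{Q_m(x)}h-i\,\frac{x-\pi m\tilde p}q+\frac{\pi i\tilde p}{qr}.$$
Substitute $x\mapsto-x$ in the term $-m$ and add it to the term $m$.
\end{proof}

\section{Geometry of the critical points}\label{sec5}

\subsection{Geometry of the Whitehead link complement}

We recall the known facts that we need. The complement of $\W$ is a regular ideal octahedron with its faces glued in pairs \cite{Thurston}. Cut it into four tetrahedra with shapes $\zeta_1,\dots,\zeta_4$, called $w,x,y,z$ in \cite[Section 6]{NR}. By that reference, the gluing equations and the logarithmic holonomies $u_j,v_j$ of the meridians and longitudes are given by
\begin{gather}
\zeta_1\zeta_2\zeta_3\zeta_4=1,\qquad(1-\zeta_1)(1-\zeta_2)=(1-\zeta_3)(1-\zeta_4),\label{eglue}\\
e^{u_1}=-\zeta_2\zeta_3\frac{1-\zeta_1}{1-\zeta_3},\qquad e^{v_1}=(\zeta_2\zeta_3)^2,\qquad e^{u_2}=-\zeta_2\zeta_4\frac{1-\zeta_1}{1-\zeta_4},\qquad e^{v_2}=(\zeta_2\zeta_4)^2.\label{ehol}
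\end{gather}
The complete structure has all $\zeta_k=i$ and $u=v=0$.

We work near the complex conjugate solution $\zeta_k=-i$. It describes the same structures with the opposite orientation, and puts the cusp shapes in the upper half plane, as in \cite{NZ}. As in \cite{GMWY}, $\cs$ is $-2\pi^2$ times the Chern-Simons invariant of \cite{Yoshida,MR}, so Yoshida's formula for the opposite orientation computes $\cv$. In this normalization (see \cite[proof of Proposition 2.6]{MR} for the imaginary part),
\begin{equation}\label{ecvW}
\cv(S^3\setminus\W)\equiv2E+\frac{\pi^2i}4.
\end{equation}

\begin{thm}[Thurston \cite{Thurston}, Neumann-Zagier \cite{NZ}, Yoshida \cite{Yoshida}]\label{thmNZY}
The solutions of \eqref{eglue} near $\zeta_k=-i$ are parametrized by $u=(u_1,u_2)$ near $0$, and $v_j=u_j\tau_j(u)$ with $\tau_j$ holomorphic and even in each variable. If both $|p_j|+|q_j|$ are large, then $M$ is hyperbolic and corresponds to a solution $u$ of
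$$p_ju_j+q_jv_j=2\pi i\qquad(j=1,2),$$
which tends to $0$ as $\min_j(|p_j|+|q_j|)\to\infty$. If $p_j\tilde p_j\equiv1$ mod $q_j$, then
$$\cv(M)\equiv\cv(S^3\setminus\W)+\frac1{2i}\int_0^u(v_1\,du_1+v_2\,du_2)-\sum_{j=1}^2\Big(\frac{u_jv_j}{4i}+\frac\pi2\,\lambda_j\Big)\mod\pi^2i,$$
where $\lambda_j=(u_j-2\pi i\tilde p_j)/q_j$ is the complex length of the $j$-th core geodesic.
\end{thm}

\subsection{Critical point equations of $V$}

The Taylor expansion of $V$ at the origin is
\begin{equation}\label{etaylor}
V=E+\frac{\pi^2i}8-\frac{x_1^2+z_1^2+z_2^2}2+i\Big(x_1^2+x_1z_1+2x_2z_2-\frac{z_2^2}2\Big)+O(|(x,z)|^3).
\end{equation}
So for small $x$ the function $V(x,\cdot)$ has a unique critical point near $0$. It depends holomorphically on $x$ and equals $z(x)=(ix_1,(1+i)x_2)+O(|x|^2)$. Its critical value is
\begin{equation}\label{ePhi}
\Phi(x):=V(x,z(x))=E+\frac{\pi^2i}8+(i-1)(x_1^2+x_2^2)+O(|x|^3).
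\end{equation}

\begin{pr}\label{prNZ}
We have $2\,\partial\Phi/\partial x_j=v_j(2ix)$ for $j=1,2$. Consequently $\Phi$ is even in each variable, and $\tau_j(0)=2+2i$.
\end{pr}

\begin{proof}[Proof of Proposition \ref{prNZ}]
At $z=z(x)$, the equations $V_{z_1}=0$ and $V_{z_2}-V_{z_1}=0$ give
\begin{equation}\label{ecrit}
e^{2ix_1}=\frac{s_1s_3}{s_2s_4},\qquad e^{2ix_2}=e^{i(x_1+z_2)}\frac{s_0}{s_1s_3}.
\end{equation}
Define four numbers close to $-i$ by
$$\zeta_1=e^{-i\theta_0}\frac{s_2}{s_3},\qquad\zeta_2=e^{-2i\theta_4},\qquad\zeta_3=e^{-i\theta_0}\frac{s_3}{s_2},\qquad\zeta_4=e^{-2i\theta_1}.$$
Their product is $1$, since $\theta_0+\theta_1+\theta_4=\pi$. Using also $\theta_0+\theta_2+\theta_3=\pi$, we find
\begin{gather*}
1-\zeta_1=e^{i\theta_2}\frac{s_0}{s_3},\qquad1-\zeta_2=ie^{-i\theta_4}s_4,\qquad1-\zeta_3=e^{i\theta_3}\frac{s_0}{s_2},\qquad1-\zeta_4=ie^{-i\theta_1}s_1,\\
-\zeta_2\zeta_3=e^{i(x_1+z_1)}\frac{s_3}{s_2},\qquad-\zeta_2\zeta_4=e^{2iz_2}.
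\end{gather*}
Thus the second equation of \eqref{eglue} is the first equation of \eqref{ecrit}. Substituting in \eqref{ehol} and using \eqref{ecrit}, we get
\begin{align*}
e^{u_1}&=e^{2ix_1}, & e^{v_1}&=e^{2i(x_1+z_1)}\frac{s_3^2}{s_2^2}=e^{4ix_1+2iz_1}\frac{s_3s_4}{s_1s_2}=e^{2V_{x_1}},\\
e^{u_2}&=e^{i(x_1+z_2)}\frac{s_0}{s_1s_3}=e^{2ix_2}, & e^{v_2}&=e^{4iz_2}=e^{2V_{x_2}}.
\end{align*}
All exponents vanish at $x=0$, so $u=2ix$ and $v_j=2V_{x_j}=2\,\partial\Phi/\partial x_j$. The remaining claims follow from Theorem \ref{thmNZY} and \eqref{ePhi}.
\end{proof}

\subsection{The critical value and the complex volume}

Let $Q^{(j)}_m$ and $\tilde p_j$ be the data of Proposition \ref{prsurgery} for the slope $(p_j,q_j)$, and put
$$\Psi(x)=\Phi(x)+Q_1^{(1)}(x_1)+Q_1^{(2)}(x_2).$$

\begin{pr}\label{prvol}
Suppose $|p_j|+q_j\ge N$ for $j=1,2$, with $N$ large. Let $u$ be the solution in Theorem \ref{thmNZY}, and put $c=u/2i$ and $\eta=\im c$.
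\begin{enumerate}[(1)]
\item The point $c$ is a critical point of $\Psi$, and $2\Psi(c)\equiv\cv(M)$ mod $\pi^2i$.
\item We have $\eta_j<0$. Moreover $c=O(1/N)$ and $(|p_j|+1)\eta_j/q_j=O(1/N)$, uniformly in the slopes.
\end{enumerate}
\end{pr}

\begin{proof}[Proof of Proposition \ref{prvol}]
(1) By Proposition \ref{prNZ}, $\Psi_{x_j}(c)=(p_ju_j+q_jv_j-2\pi i)/(2q_j)=0$. The same proposition, with \eqref{ecvW} and \eqref{ePhi}, gives
$$2\Phi(c)\equiv\cv(S^3\setminus\W)+\frac1{2i}\int_0^u(v_1\,du_1+v_2\,du_2).$$
Also
$$2Q_1^{(j)}(c_j)=\frac{ic_j(p_jc_j-\pi)}{q_j}-\frac{\pi i(c_j-\pi\tilde p_j)}{q_j}=-\frac{u_jv_j}{4i}-\frac\pi2\,\lambda_j.$$
Adding these gives the formula of Theorem \ref{thmNZY}.

(2) The filling equations give
$$c_j=\frac{\pi}{p_j+q_j\tau_j(u)},\qquad\frac{\eta_j}{q_j}=-\frac{\pi\im\tau_j(u)}{|p_j+q_j\tau_j(u)|^2}.$$
Since $\tau_j(u)$ is close to $2+2i$, the number $|p_j+q_j\tau_j(u)|$ is at least a fixed multiple of $|p_j|+q_j$.
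\end{proof}

\section{Asymptotics of the Reshetikhin-Turaev invariants}\label{sec6}

\subsection{Estimates for the Whitehead link}

The following statement does not involve the slopes.

\begin{pr}\label{prlink}
There are $\epsilon,\delta>0$ and functions $G_h=G+O(h)$, holomorphic near $U_\epsilon$ and even in each variable, such that
$$Z(x)=\chi_\epsilon(x)\,G_h(x)\,e^{\Phi(x)/h}+O(e^{(E-\delta)/h})$$
uniformly in $1\le a,b\le r-1$. Here $G$ is independent of $r$, and on $U_\epsilon$ we have $G\ne0$ and $\re\hess\Phi\le-1$.
\end{pr}

\begin{proof}[Proof of Proposition \ref{prlink}]
By \eqref{etaylor}, we can fix $\epsilon_1<1$ so small that Proposition \ref{prloc} applies with $\epsilon_1$, and that $g_h$ is defined, $|\nabla V|\le1$ and $\re\hess_zV\le-\frac12$ on $U_{\epsilon_1}\times U_{\epsilon_1}$. On this set
$$\re V(x,\xi+i\eta)\le E-\tfrac14|\xi|^2+|x|+|\eta|.$$
Put $\rho=\epsilon_1^2/12$. Apply Lemma \ref{lemsaddle} on $U_{\epsilon_1}$ to $V(x,\cdot)$ and $g_h(x,\cdot)$, and call the integrals $I_x(\kappa)$. For $|x|,|\eta|\le\rho$ we have
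\begin{equation}\label{eB}
\Btop\le E+2\rho,\qquad\Bside\le E-\rho.
\end{equation}

The lattice $h\Gamma$ has covolume $2h^2$, and the dual of $\Gamma$ is $\frac12\Gamma$. If $z^0$ is a point of the translate in Proposition \ref{prloc}(2), Poisson summation gives
$$Y(x)=\frac1{2\pi h}\sum_{\kappa\in\pi\Gamma}e^{-i\kappa\cdot z^0/h}I_x(\kappa).$$
Every nonzero $\kappa\in\pi\Gamma$ has $|\kappa|>4$. Take $\eta=\rho\kappa/|\kappa|$ in Lemma \ref{lemsaddle}(1). By \eqref{eB}, $I_x(\kappa)=O(|\kappa|^{-3}e^{(E-\rho)/h})$, so the sum over $\kappa\ne0$ is negligible.

Now choose $\epsilon$ so small that $|x|<\rho$, $|z(x)|<\rho$ and $\re\Phi(x)>E-\rho/2$ on $U_\epsilon$. The function
$$\widetilde G_h(x)=\frac{e^{-\Phi(x)/h}I_x(0)}{2\pi h}$$
is holomorphic in $x$. By Lemma \ref{lemsaddle}(2) and \eqref{eB}, uniformly on $U_\epsilon$,
$$\widetilde G_h=\widetilde G+O(h),\qquad\widetilde G(x)=\frac{g(x,z(x))}{\sqrt{\det(-\hess_zV(x,z(x)))}}.$$
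Let $G_h$ and $G$ be the averages of $\widetilde G_h$ and $\widetilde G$ over the four points $(\pm x_1,\pm x_2)$. Then $G(0)=\widetilde G(0)\ne0$. After shrinking $\epsilon$, we have $G\ne0$ on $U_\epsilon$, and $\re\hess\Phi\le-1$ there by \eqref{ePhi}.

Both $Z$ and $\Phi$ are even in each variable. So averaging Proposition \ref{prloc}(2) over the same four points shows that $Z-G_he^{\Phi/h}$ is negligible for $|x|\le2\epsilon$. Finally, $(1-\chi_\epsilon)Z$ is negligible by Proposition \ref{prloc}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Theorem \ref{thmtv}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\epsilon,\delta$ from Proposition \ref{prlink}, and $c,\eta$ from Proposition \ref{prvol}. We will apply Lemma \ref{lemsaddle} to $f=\Psi$ with this $\eta$. Note that $\re\hess\Psi=\re\hess\Phi\le-1$ on $U_\epsilon$.

We first choose $N$. For $|\xi|\le2\epsilon$ and $0\le s\le1$, Proposition \ref{prvol}(2) gives
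$$\re\Psi(\xi+is\eta)=\re\Phi(\xi+is\eta)-s\sum_{j=1}^2\frac{\eta_j}{q_j}(p_j\xi_j-\pi)=\re\Phi(\xi)+O(1/N),$$
uniformly in the slopes. Since $\re\Phi(\xi)\le E-|\xi|^2/2$, with equality at $0$, we get $\re\Psi(c)=E+O(1/N)$ and $\Bside\le E-\epsilon^2/2+O(1/N)$. Fix $N$ so large that
\begin{equation}\label{egap}
|c|\le\epsilon/2\qquad\text{and}\qquad\re\Psi(c)>\max\{\Bside,\,E-\delta\}
\end{equation}
for all slopes with $|p_j|+q_j\ge N$. From now on the slopes are fixed, and constants may depend on them.

Insert Proposition \ref{prlink} in \eqref{ert}. The weights $w_j$ are bounded by a power of $r$, so by \eqref{egap} the total error is exponentially smaller than $|e^{\Psi(c)/h}|$. The function $\chi_\epsilon G_he^{\Phi/h}$ is even in each variable, so Proposition \ref{prsurgery} applies to it in $x_1$ and in $x_2$. Its contribution to $\rt_r(M)$ is
\begin{equation}\label{esum}
\frac{2\,C(r)}{\pi h\sqrt{q_1q_2}}\sum_{m_1,m_2=1,3,5,\dots}(-1)^{\frac{m_1+m_2}2-1}J_m,
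\end{equation}
where
$$J_m=\int_{\mathbb R^2}\chi_\epsilon(x)\,G_h(x)\,e^{\Phi(x)/h}\prod_{j=1}^2\sin\Big(\frac{x_j-\pi m_j\tilde p_j}{q_j}\Big)e^{Q^{(j)}_{m_j}(x_j)/h}\,dx.$$

Up to a purely imaginary constant, the exponent in $J_m$ is $(\Psi(x)+i\kappa\cdot x)/h$, with $\kappa_j=-\pi(m_j-1)/q_j$. The function $G_h$ and the sines are bounded on $U_\epsilon$, uniformly in $m$ and $h$. Since $\eta_j<0$, every $m\ne(1,1)$ satisfies
$$\kappa\cdot\eta\ge\delta_0:=2\pi\min_j|\eta_j|/q_j>0.$$
Lemma \ref{lemsaddle} gives $\Btop=\re\Psi(c)$ and
$$\sum_{m\ne(1,1)}|J_m|=O\big(e^{(\re\Psi(c)-\delta_0)/h}+e^{\Bside/h}\big),$$
because $\sum|\kappa|^{-3}$ converges. By \eqref{egap}, this too is exponentially smaller than $|e^{\Psi(c)/h}|$.

Lemma \ref{lemsaddle}(2) evaluates the remaining term $J_{(1,1)}$ of \eqref{esum}. We obtain $\rt_r(M)=C(r)\,e^{\Psi(c)/h}\,(t(M)+O(h))$ with
\begin{equation}\label{et}
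t(M)=\frac{4\,G(c)}{\sqrt{q_1q_2}\,\sqrt{\det(-\hess\Psi(c))}}\;\prod_{j=1}^2\sin\Big(\frac{c_j-\pi\tilde p_j}{q_j}\Big).
\end{equation}
This number is nonzero, because $G(c)\ne0$ and neither $c_j$ is real. Since $\Psi(c)/h=\frac r{4\pi}\cdot2\Psi(c)$, Proposition \ref{prvol}(1) gives \eqref{emain}.

Finally, suppose that $t$ and $t'$ are the constants in two expansions \eqref{emain} for the same oriented manifold. Changing the representative of $\cv(M)$ only multiplies the exponential by an elementary phase. Hence $t/t'$ is the limit of an elementary phase as $r\to\infty$. The eighth power of any elementary phase tends to $1$, so $t^8=t'^8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtv} and Corollary \ref{cor1}]
For a closed connected oriented $3$-manifold, $\tv_r(M)=2^{1+b_2(M)}|\rt_r(M)|^2$ in our normalization \cite{WY}. This gives Theorem \ref{thmtv}. The corollary follows by taking logarithms, since $t(M)\ne0$ and $\frac{4\pi}r\log C(r)\to\alpha\pi^2i$ with $\alpha\in\mathbb Z$.
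\end{proof}

\section{Further discussion}

The constant $N$ comes from compactness and continuity, and we have not estimated it. The threshold in \cite[Theorem 1.1]{GMWY} is also unspecified. Section 7.1 of that paper adds a sufficient condition and numerical evidence for an explicit range, which we do not recover.

One expects $t(M)^{-2}$ to be a constant multiple of the adjoint twisted Reidemeister torsion of $M$, as holds for the fillings treated in \cite{Shen,MWYY}. That identification is not part of the theorem of \cite{GMWY}, and we do not prove it here.

\end{document}
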